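\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}
\def\Aex{\mathcal{A}_{\mathrm{ex}}}
\def\Ame{\mathcal{A}_{\mathrm{me}}}
\def\Aup{\mathcal{A}^{\uparrow}}

\begin{document}

\title[The area under a stable excursion: a short proof]{A short proof of the formula for the area under a spectrally positive stable excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Profeta has expressed the double Laplace transform of the area under the normalized excursion of a spectrally positive stable L\'evy process in terms of an M-Wright function. We give a short proof of his formula by integrating, along a ray of the complex plane, a first-order linear differential equation attached to the reflected process. The formula comes from the imaginary part of the resulting identity. The real part gives its analogue for the meander, and the case of the process conditioned to stay positive follows from these two.
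\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a spectrally positive stable L\'evy process of index $\alpha\in(1,2]$, started at $0$. Taking the principal branch for complex powers, we fix its scale by
\begin{equation}\label{eq:norm}
\E\left[e^{-zL_t}\right]=e^{tz^\alpha},\qquad \Re z\geq 0 .
\end{equation}
With this normalization, Profeta \cite{Pro} computed the double Laplace transforms of the areas under the normalized excursion of $L$, under its meander, and under $L$ conditioned to stay positive. For $\alpha=2$ these transforms are classical and involve the Airy function, see Janson \cite{Jan} and Perman \& Wellner \cite{PeWe}. In general they involve the two real functions $\Phi_\alpha$ and $\Psi_\alpha$ defined on $\R$ by
\begin{equation}\label{eq:series}
\Psi_\alpha(x)+i\Phi_\alpha(x)=\frac1\pi\sum_{k=0}^{+\infty}\frac{(-x)^k}{k!}\,
\Gamma\left(\frac{k+1}{1+\alpha}\right)(1+\alpha)^{\frac{k-\alpha}{1+\alpha}}\,\omega^{k+1},
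\qquad \omega=e^{\frac{i\pi}{1+\alpha}} .
\end{equation}
Here $\Phi_\alpha$ is an M-Wright function, and $\Phi_2=\mathrm{Ai}$. We need only two facts about these functions. The first is $\Phi_\alpha(0)>0$, which is read off the term $k=0$. The second is the representation
\begin{equation}\label{eq:G}
G(x):=\pi\big(\Psi_\alpha(x)+i\Phi_\alpha(x)\big)=\int_0^{\omega\infty}\exp\left(\frac{z^{1+\alpha}}{1+\alpha}-xz\right)dz ,
\end{equation}
where the integral runs along the ray $\{r\omega,\ r\geq0\}$. It is checked in the Appendix.

This note gives a short proof of the excursion formula, which yields the other two transforms in a few more lines. The three statements below are due to Profeta. We do not revisit the moment formulae and tail estimates that he deduces from them.

\subsection{The area under the normalized excursion}
Write $\Aex$ for the integral over $[0,1]$ of the normalized excursion of $L$. The main result is Theorem 1 of \cite{Pro}.

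\begin{theorem}\label{theo:1}
For every $\lambda\geq0$, we have $\Phi_\alpha(\lambda)>0$ and
$$
\int_0^{+\infty}(1-e^{-\lambda t})\,\E\left[e^{-t^{1+\frac1\alpha}\Aex}\right]\frac{dt}{t^{1+\frac1\alpha}}
=\alpha\Gamma\left(1-\frac1\alpha\right)\left(\frac{\Phi_\alpha'(0)}{\Phi_\alpha(0)}-\frac{\Phi_\alpha'(\lambda)}{\Phi_\alpha(\lambda)}\right).
$$
\end{theorem}

For $\alpha=2$, Louchard \cite{Lou} derived this from the Feynman--Kac formula. For $\alpha<2$, the only earlier proof that we know is the one in \cite{Pro}. It starts from the fractional moments of the area under a stable process stopped at zero. These were found by Letemplier \& Simon \cite{LeSi}, who in turn rely on exact computations of Profeta \& Simon \cite{PrSi} for the integrated stable process. The Mellin transform is then inverted, and the Markov property brings in the hitting time of zero. Finally one conditions on this time, expands its density, and lets the starting point tend to $0$ under the integral sign.

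None of these steps is used here. We kill the reflected process at a rate equal to $\lambda$ plus its position. The generator is non-local when $\alpha<2$, but the Laplace transform of the occupation measure of the killed process solves a first-order linear differential equation. Its integrating factor is the integrand of \eqref{eq:G}, so one integration gives the result. Apart from \eqref{eq:norm}, the argument needs only integration by parts and the basic facts of excursion theory listed in Section \ref{sec:not}.

The tools themselves are classical. The martingale below is that of Kella \& Whitt \cite{KeWh}. Turning a linear coefficient into a derivative is Laplace's method for the Airy equation, and killing rates that are linear in the position have been handled by transforms in queueing and risk theory, see Boxma, Essifi \& Janssen \cite{BEJ}. For Brownian areas, the use of excursion theory to pass between the different processes goes back to \cite{Lou,PeWe}.

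\subsection{The area under the meander}
Write $\Ame$ for the integral over $[0,1]$ of the meander of $L$, and set
$$
H_\alpha(\lambda)=\pi\,\frac{\Psi_\alpha'(\lambda)\Phi_\alpha(\lambda)-\Phi_\alpha'(\lambda)\Psi_\alpha(\lambda)}{\Phi_\alpha(\lambda)} .
$$

\begin{theorem}\label{theo:2}
For every $\lambda\geq0$,
$$
\int_0^{+\infty}e^{-\lambda t}\,\E\left[e^{-t^{1+\frac1\alpha}\Ame}\right]\frac{dt}{t^{\frac1\alpha}}
=\Gamma\left(1-\frac1\alpha\right)H_\alpha(\lambda).
$$
\end{theorem}

In \cite{Pro} this takes a separate Fourier computation followed by an analytic continuation. Here Theorems \ref{theo:1} and \ref{theo:2} come from the imaginary and real parts of a single identity.

\subsection{The area under the process conditioned to stay positive}
Write $L^\uparrow$ for $L$ conditioned to stay positive and started at $0$, and $\Aup$ for its integral over $[0,1]$.

\begin{theorem}\label{theo:3}
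For every $\lambda\geq0$,
$$
\int_0^{+\infty}e^{-\lambda t}\,\E\left[e^{-t^{1+\frac1\alpha}\Aup}\right]dt
=-\frac{\Phi_\alpha'(\lambda)}{\Phi_\alpha(\lambda)}-\lambda H_\alpha(\lambda).
$$
\end{theorem}

\subsection{Outline}
Section 2 recalls the definitions and proves the identity just mentioned, and Section 3 deduces Theorem \ref{theo:1}. Theorems \ref{theo:2} and \ref{theo:3} are treated in Sections 4 and 5. The Appendix verifies \eqref{eq:G}.

\section{Preliminaries}

\subsection{Notation}\label{sec:not}
Set
$$
\ell_t=-\inf_{s\leq t}L_s,\qquad R_t=L_t+\ell_t,\qquad \tau_u=\inf\{t\geq0,\ \ell_t>u\}.
$$
The following facts are standard, see Bertoin \cite{Ber} and Chaumont \cite{Cha}. Only the first three are needed for Theorem \ref{theo:1}.

\begin{enumerate}
\item The process $\ell$ is continuous, tends to $+\infty$, and is a local time of $R$ at $0$. In particular, $d\ell$ is carried by $\{R=0\}$. Its inverse $\tau$ is a subordinator with $\E[e^{-q\tau_u}]=e^{-uq^{1/\alpha}}$ \cite[Theorem VII.1]{Ber}. Since $\tau$ has no drift, the intervals $(\tau_{u-},\tau_u)$ cover almost all of $[0,+\infty)$.

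\item The excursions $\eps^u$ of $R$ over these intervals form a Poisson point process \cite[Chapter IV]{Ber}. We write $\n$ for its characteristic measure, $\eps$ for a generic excursion and $\zeta$ for its length. For measurable $F\geq0$, the exponential formula \cite[Section O.5]{Ber} reads
$$
\E\Big[e^{-\sum_{v\leq u}F(v,\eps^v)}\Big]=\exp\left(-\int_0^u\n\big[1-e^{-F(v,\eps)}\big]\,dv\right).
$$
The distribution of $\zeta$ under $\n$ is the L\'evy measure of $\tau$, that is,
\begin{equation}\label{eq:zeta}
\n(\zeta\in dt)=\frac{1}{\alpha\Gamma\left(1-\frac1\alpha\right)}\,\frac{dt}{t^{1+\frac1\alpha}} .
\end{equation}

\item The normalized excursion has law $\n(\,\cdot\,|\,\zeta=1)$ \cite[Section VIII.4]{Ber}. By scaling, under $\n(\,\cdot\,|\,\zeta=t)$ the area $\int_0^t\eps_s\,ds$ is distributed as $t^{1+1/\alpha}\Aex$.

\item The meander is $(\eps_s,\,s\leq1)$ under $\n(\,\cdot\,|\,\zeta>1)$. By scaling, under $\n(\,\cdot\,|\,\zeta>t)$ the area $\int_0^t\eps_s\,ds$ is distributed as $t^{1+1/\alpha}\Ame$.

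\item The process $L^\uparrow$ has the same scaling property as $L$. There is a constant $c\in(0,+\infty)$ such that, for all $t>0$ and measurable $F\geq0$,
\begin{equation}\label{eq:up}
\n\big[F(\eps_s,\,s\leq t)\,\eps_t\,1_{\{\zeta>t\}}\big]=c\,\E\big[F(L^\uparrow_s,\,s\leq t)\big],
\end{equation}
see \cite{Cha96,Cha}.
\end{enumerate}

These are the processes studied in \cite{Pro}. That paper works with their equivalent descriptions, taken from \cite{Cha}, as limits when the starting point tends to $0$.

\subsection{The key proposition}
For $\lambda\geq0$ and a nonnegative path $f$, put
$$
D_t(f)=\exp\left(-\int_0^t(\lambda+f_s)\,ds\right),
$$
and abbreviate $D_t=D_t(R)$. The quantity to be computed is
$$
w(\lambda)=\n\big[1-D_\zeta(\eps)\big]=\n\Big[1-e^{-\lambda\zeta-\int_0^\zeta\eps_s ds}\Big].
$$
Since $D_{\tau_u}=\prod_{v\leq u}D_\zeta(\eps^v)$, the exponential formula gives $\E[D_{\tau_u}]=e^{-uw(\lambda)}$. For $u>0$ the left-hand side lies in $(0,1)$, so $0<w(\lambda)<+\infty$. Changing time by $\tau$, we get
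\begin{equation}\label{eq:loc}
\E\left[\int_0^{+\infty}D_t\,d\ell_t\right]=\int_0^{+\infty}\E[D_{\tau_u}]\,du=\frac1{w(\lambda)} .
\end{equation}

\begin{proposition}\label{prop:key}
For every $\lambda>0$,
\begin{equation}\label{eq:key}
G'(\lambda)+w(\lambda)\,G(\lambda)=w(\lambda)\,\E\left[\int_0^{+\infty}D_t\,dt\right].
\end{equation}
\end{proposition}

\begin{proof}
For $\Re z\geq0$, set
$$
Y_t=e^{-zR_t}D_t\qquad\text{and}\qquad U(z)=\E\left[\int_0^{+\infty}Y_t\,dt\right].
$$
We have
\begin{equation}\label{eq:bounds}
|Y_t|\leq D_t\leq e^{-\lambda t}\qquad\text{and}\qquad\int_0^{+\infty}(\lambda+R_t)D_t\,dt=1 .
\end{equation}
Hence $|U|\leq1/\lambda$. By dominated convergence, $U$ is continuous on $\{\Re z\geq0\}$ and holomorphic on $\{\Re z>0\}$, with $U'(z)=-\E\big[\int_0^{+\infty}R_tY_t\,dt\big]$.

Fix $z$ with $\Re z>0$, and write $Y=WB$, where
$$
W_t=e^{-zL_t-tz^\alpha}\qquad\text{and}\qquad B_t=e^{tz^\alpha-z\ell_t}D_t .
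$$
By \eqref{eq:norm}, $W$ is a martingale. The process $B$ is continuous and of finite variation, with $dB_t=B_t\big((z^\alpha-\lambda-R_t)\,dt-z\,d\ell_t\big)$. Integrating by parts, and using that $Y=D$ on $\{R=0\}$, we see that
$$
M_t:=Y_t-\int_0^t(z^\alpha-\lambda-R_s)Y_s\,ds+z\int_0^tD_s\,d\ell_s=1+\int_0^tB_s\,dW_s
$$
is a local martingale. By \eqref{eq:bounds},
$$
\sup_{t\geq0}|M_t|\leq2+\frac{|z|^\alpha}{\lambda}+|z|\int_0^{+\infty}D_s\,d\ell_s ,
$$
which is integrable by \eqref{eq:loc}. Therefore $\E[M_\infty]=1$. Since $Y_\infty=0$, this reads
\begin{equation}\label{eq:ode}
U'(z)+(z^\alpha-\lambda)\,U(z)=\frac{z}{w(\lambda)}-1 .
\end{equation}

Multiply \eqref{eq:ode} by $g(z)=\exp\big(\frac{z^{1+\alpha}}{1+\alpha}-\lambda z\big)$, so that its left-hand side becomes $(gU)'(z)$. Since $\alpha>1$, the ray $\{r\omega,\ r>0\}$ lies in $\{\Re z>0\}$. Along this ray, $U$ is bounded and $|g(r\omega)|\leq\exp\big(-\frac{r^{1+\alpha}}{1+\alpha}\big)$, so $gU$ vanishes at infinity. Integrating along the ray and using \eqref{eq:G}, we obtain
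$$
-U(0)=\int_0^{\omega\infty}\left(\frac{z}{w(\lambda)}-1\right)g(z)\,dz=-\frac{G'(\lambda)}{w(\lambda)}-G(\lambda),
$$
which is \eqref{eq:key}.
\end{proof}

\section{The area under the normalized excursion}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Both $w(\lambda)$ and the right-hand side of \eqref{eq:key} are real. Taking imaginary parts in \eqref{eq:key} thus gives $\Phi_\alpha'+w\,\Phi_\alpha=0$ on $(0,+\infty)$. The function $w$ is continuous on $[0,+\infty)$ by dominated convergence, so
\begin{equation}\label{eq:w}
\Phi_\alpha(\lambda)=\Phi_\alpha(0)\,e^{-\int_0^\lambda w(y)dy}>0
\qquad\text{and}\qquad
w(\lambda)=-\frac{\Phi_\alpha'(\lambda)}{\Phi_\alpha(\lambda)},\qquad\lambda\geq0 .
\end{equation}
On the other hand, conditioning on $\zeta$ and using \eqref{eq:zeta},
\begin{align*}
w(\lambda)-w(0)&=\n\Big[(1-e^{-\lambda\zeta})\,e^{-\int_0^\zeta\eps_s ds}\Big]\\
&=\frac{1}{\alpha\Gamma\left(1-\frac1\alpha\right)}\int_0^{+\infty}(1-e^{-\lambda t})\,\E\left[e^{-t^{1+\frac1\alpha}\Aex}\right]\frac{dt}{t^{1+\frac1\alpha}} .
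\end{align*}
Together with \eqref{eq:w}, this is the stated formula.
\end{proof}

\begin{remark}
The formula on which \cite{Pro} is built now appears as a consequence. For $x>0$, the process $x+L$ first hits $0$ at time $\tau_x$ almost surely. On $(\tau_{u-},\tau_u)$ it equals $x-u$ plus the excursion $\eps^u$. The exponential formula and \eqref{eq:w} then give
$$
\E\Big[e^{-\lambda\tau_x-\int_0^{\tau_x}(x+L_s)ds}\Big]
=\exp\left(-\int_0^xw(\lambda+x-u)\,du\right)=\frac{\Phi_\alpha(\lambda+x)}{\Phi_\alpha(\lambda)} .
$$
Up to scaling, this is the key proposition of \cite[Section 2.2]{Pro}. For $\lambda=0$ it is the Laplace transform of the stopped area studied in \cite{LeSi}.
\end{remark}

\section{The area under the meander}

\begin{proof}[Proof of Theorem \ref{theo:2}]
By \eqref{eq:zeta}, $\n(\zeta>t)=t^{-1/\alpha}/\Gamma(1-\frac1\alpha)$. Hence
$$
m(\lambda):=\n\left[\int_0^\zeta D_t(\eps)\,dt\right]
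=\frac1{\Gamma\left(1-\frac1\alpha\right)}\int_0^{+\infty}e^{-\lambda t}\,\E\left[e^{-t^{1+\frac1\alpha}\Ame}\right]\frac{dt}{t^{\frac1\alpha}} ,
$$
and we must show that $m=H_\alpha$. The compensation formula \cite[Section O.5]{Ber} states that
$$
\E\Big[\sum_u K_u\,F(\eps^u)\Big]=\n[F]\int_0^{+\infty}\E[K_u]\,du
$$
for $F\geq0$ measurable and $K\geq0$ predictable in the filtration of the point process. Let $\lambda>0$. Splitting the time axis into excursion intervals and using \eqref{eq:loc}, we get
$$
\E\left[\int_0^{+\infty}D_t\,dt\right]
=\E\left[\sum_uD_{\tau_{u-}}\int_0^{\zeta(\eps^u)}D_t(\eps^u)\,dt\right]=\frac{m(\lambda)}{w(\lambda)} .
$$
The right-hand side of \eqref{eq:key} is therefore $m(\lambda)$. Taking real parts in \eqref{eq:key} and using \eqref{eq:w},
$$
m(\lambda)=\pi\big(\Psi_\alpha'(\lambda)+w(\lambda)\Psi_\alpha(\lambda)\big)=H_\alpha(\lambda).
$$
The case $\lambda=0$ follows by monotone convergence.
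\end{proof}

\section{The area under the process conditioned to stay positive}

\begin{proof}[Proof of Theorem \ref{theo:3}]
We first check that $c=1$ in \eqref{eq:up}. Since $\E[L_t]=0$,
$$
\E\left[\int_0^{+\infty}e^{-t}R_t\,dt\right]=\E\left[\int_0^{+\infty}e^{-t}\ell_t\,dt\right]=\int_0^{+\infty}\E[e^{-\tau_u}]\,du=1 .
$$
By the compensation formula and \eqref{eq:up} with $F=1$, the left-hand side also equals
$$
\n\left[\int_0^\zeta e^{-t}\eps_t\,dt\right]\int_0^{+\infty}\E[e^{-\tau_u}]\,du=c .
$$
Now integrate under $\n$ the identity
$$
1-D_\zeta(\eps)=\int_0^\zeta(\lambda+\eps_t)D_t(\eps)\,dt .
$$
By \eqref{eq:up} and scaling, this gives
$$
w(\lambda)=\lambda\,m(\lambda)+\int_0^{+\infty}e^{-\lambda t}\,\E\left[e^{-t^{1+\frac1\alpha}\Aup}\right]dt .
$$
It remains to substitute $w=-\Phi_\alpha'/\Phi_\alpha$ and $m=H_\alpha$.
\end{proof}

\section{Appendix: the integral representation}

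We verify \eqref{eq:G}, a one-ray version of the usual contour integral for Wright's function (compare \cite[Section 6.1]{Pro}). For $z=r\omega$ we have $z^{1+\alpha}=-r^{1+\alpha}$, so the integral in \eqref{eq:G} equals
$$
\omega\int_0^{+\infty}e^{-\frac{r^{1+\alpha}}{1+\alpha}-x\omega r}\,dr
=\sum_{k=0}^{+\infty}\frac{(-x)^k}{k!}\,\omega^{k+1}\int_0^{+\infty}r^ke^{-\frac{r^{1+\alpha}}{1+\alpha}}\,dr .
$$
The function $r\mapsto\exp\big(Cr-\frac{r^{1+\alpha}}{1+\alpha}\big)$ is integrable on $[0,+\infty)$ for every $C$. This justifies the expansion, as well as differentiation in $x$ under the integral sign. The substitution $s=r^{1+\alpha}/(1+\alpha)$ shows that the last integral equals $(1+\alpha)^{\frac{k-\alpha}{1+\alpha}}\,\Gamma\big(\frac{k+1}{1+\alpha}\big)$. The sum is therefore $\pi$ times the right-hand side of \eqref{eq:series}.

\end{document}
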